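\documentclass[reqno]{amsart}
\usepackage{amsmath, amssymb, amsthm}

\newcommand{\cH}{{\mathcal{H}}}
\newcommand{\cK}{{\mathcal{K}}}
\newcommand{\cG}{{\mathcal{G}}}
\newcommand{\cZ}{{\mathcal{Z}}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\inter}{int}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\card}{card}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\lip}{lip}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{condition}{}

\title[Minkowski content with variable structuring element]{On the Minkowski content with variable structuring element and the necessity of the AFP-condition}
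\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the dilation of a compact, countably $\cH^m$-rectifiable set by small convex structuring elements, possibly lower-dimensional, whose size and shape change from point to point. The first order behaviour of its volume is obtained under a strictly weaker form of the relative Ambrosio--Fusco--Pallara condition of Kiderlen and Rataj. This weaker condition turns out to be necessary, already for the existence of the limit. We also find the exact condition for structuring elements of a given dimension that are not tied to a subspace, and we show in which sense rectifiability is necessary. An example demonstrates that Lipschitz dependence on the point cannot be replaced by any weaker modulus of continuity.
\end{abstract}

\maketitle

\section{Introduction}

Let $E\subset\R^n$ be compact, and let a compact convex set $Q(x)$, the \emph{structuring element at $x$}, be attached to each $x\in E$. The \emph{dilation} of $E$ is
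\[
E\oplus Q=\bigcup_{x\in E}\big(x+Q(x)\big),
\]
which is the Minkowski sum when $Q$ is constant. Fix $m\in\{1,\dots,n-1\}$ and put $c=n-m$. If $E$ is countably $\cH^m$-rectifiable with approximate normal spaces $N_x$, the natural candidate for the volume asymptotics is
\begin{equation}\label{eq:classical}
\lim_{r\to0_+}\frac{\lambda_n(E\oplus rQ)}{r^{c}}=\int_E\lambda_c\big(p_{N_x}Q(x)\big)\,\cH^m(dx).
\end{equation}
Here $\lambda_l$ is $l$-dimensional Lebesgue measure and $p_V$ is the orthogonal projection onto $V$. Up to normalization, the left side is the \emph{$Q$-Minkowski content} of $E$.

We first recall what is known for constant $Q$. For the ball, \eqref{eq:classical} holds if $E$ is a Lipschitz image of a compact subset of $\R^m$ \cite[3.2.39]{Federer}, but it fails for some countably $\cH^m$-rectifiable sets. Ambrosio, Fusco and Pallara \cite[Theorem~2.104]{AFP} proved it under the \emph{AFP-condition}, which asks for a Radon measure $\nu\ll\cH^m$ and a $\gamma>0$ with $\nu(B(x,r))\ge\gamma r^m$ for $x\in E$, $0<r<1$. Lussardi and Villa \cite{LV} replaced the ball by a full-dimensional convex body when $m=n-1$. Also for $m=n-1$, Kiderlen and Rataj \cite[Theorem~8]{KR} treated convex subsets $Q$ of a $k$-dimensional subspace $L$ under their \emph{AFP-condition relative to $L$}, in which the lower bound reads
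\begin{equation}\label{eq:KR}
\nu(B(x,r))\ge\gamma r^{k-c}\lambda_{n-k}\big(p_{L^\perp}(E\cap B(x,r))\big),\quad x\in E,\ 0<r<1 .
\end{equation}
Fry\v s \cite{Frys} extended this to all $m$. He also proved that the validity of \eqref{eq:classical} passes from one full-dimensional body to all others. Position-dependent anisotropies have been studied, by means of distance functions, for regular boundaries in Finsler and Carnot--Carath\'eodory geometry \cite{BPV,MSC}.

In the results just quoted, the AFP-conditions are only sufficient. We will weaken the hypothesis and strengthen the conclusion of \cite[Theorem~8]{KR} until the two become equivalent. Throughout, $c\le k\le n$; for $k<c$ both sides of \eqref{eq:classical} vanish.

\begin{condition}[\textbf{Weak AFP-condition relative to $L$}]
Some finite Borel measure $\nu\ll\cH^m$ on $\R^n$ satisfies
\[
\nu(B(x,2r))\ge r^{k-c}\lambda_{n-k}\big(p_{L^\perp}(E\cap B(x,r))\big),\quad x\in E,\ 0<r<1 .
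\]
\end{condition}

Doubling the radius in \eqref{eq:KR} makes a real difference, see Example~1. For structuring elements that are not confined to a subspace, we need a second condition.

\begin{condition}[\textbf{AFP-condition of order $k$}]
Some finite Borel measure $\nu\ll\cH^m$ on $\R^n$ satisfies
\[
\nu(B(x,2r))\ge r^{k-c}\lambda_{n-k}\big(\pi(E\cap B(x,r))\big),\quad x\in E,\ 0<r<1,
\]
for all $1$-Lipschitz maps $\pi:\R^n\to\R^{n-k}$.
\end{condition}

For $k=n$, both conditions are equivalent to the original AFP-condition.

To describe the conclusion, let $\cK$ be the family of compact convex sets of dimension at least $c$, with the Hausdorff metric $d_H$. A \emph{field} on $E$ is a Lipschitz map $Q:E\to\cK$. We write $\Lip Q$ for its Lipschitz constant, and
\[
|Q|=\max\{\|q\|:q\in Q(x),\,x\in E\},\qquad
\lip Q(x)=\limsup_{E\ni x'\to x}\frac{d_H(Q(x),Q(x'))}{\|x-x'\|},
\]
with $\lip Q=0$ at isolated points. A sequence $(Q_j)$ of fields is \emph{shrinking} if
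\[
|Q_j|\to0,\qquad \sup_j\Lip Q_j<\infty,\qquad \lip Q_j\to0\quad\cH^m\text{-a.e. on }E .
\]
The simplest example is $Q_j=r_jQ$ with $r_j\to0_+$. In general, neither the ratio of the sizes at different points nor the eccentricity need stay bounded, so the normalization $r^{-c}$ has to be made local. For $Q\in\cK$ let $v(Q)$ be the largest volume of a $c$-dimensional orthogonal projection of $Q$; for $c=1$ this is the diameter. For a field $Q$ and a continuous $g:E\to[0,\infty)$ put
\begin{align*}
W_Q(E,g)&=\int_{\R^n}\sup\Big\{\frac{g(x)}{v(Q(x))}:\ x\in E,\ z\in x+Q(x)\Big\}\,dz,\\
I_Q(E,g)&=\int_E\frac{g(x)}{v(Q(x))}\,\lambda_c\big(p_{N_x}Q(x)\big)\,\cH^m(dx),
\end{align*}
where $\sup\emptyset=0$. We omit $g$ when $g\equiv1$. The relation we are interested in is
\begin{equation}\label{eq:main}
\lim_{j\to\infty}\big(W_{Q_j}(E,g)-I_{Q_j}(E,g)\big)=0 .
\end{equation}
For $Q_j=r_jQ$ and $g=v(Q(\cdot))$ it reduces to \eqref{eq:classical}.

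Theorem~\ref{thm:suff} states that the weak AFP-condition relative to $L$ implies \eqref{eq:main} for all shrinking sequences with $Q_j(x)\subset L$, and that the AFP-condition of order $k$ does the same for all shrinking sequences with $\dim Q_j(x)\le k$. It contains \cite[Theorem~8]{KR} and, for compact sets, its extension in \cite{Frys}. Theorem~\ref{thm:nec} is the converse in both cases. It only assumes that $W_{Q_j}(E)$ has some finite limit whenever the $Q_j(x)$ are $k$-dimensional discs. The resulting equivalence, Corollary~\ref{cor:equiv}, includes a characterization of the original AFP-condition.

The remaining hypothesis on $E$ is rectifiability. Theorem~\ref{thm:rect} shows that it is forced by a formula of the type \eqref{eq:classical}, provided that $k>c$ and the formula holds for a set of subspaces $L$ of positive measure.

Section~\ref{sec:notation} collects the tools. Section~\ref{sec:flat} contains the estimates that need no density condition. Sufficiency and necessity are proved in Sections~\ref{sec:suff} and~\ref{sec:nec}. The three examples in Section~\ref{sec:ex} show that our condition is strictly weaker than \eqref{eq:KR}, that constant structuring elements cannot detect it, and that Lipschitz continuity is the weakest admissible modulus of continuity in \eqref{eq:classical}.

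\section{Notation and Preliminaries}\label{sec:notation}

Balls $B(x,r)$ are closed, $B^n$ is the unit ball, and $\kappa_l$ is the volume of the $l$-dimensional unit ball. The Grassmannian of $l$-dimensional subspaces is $G(n,l)$, and $B_V=B^n\cap V$ for $V\in G(n,l)$. By $\lambda_0$ we mean counting measure, and $\dist(x,\emptyset)=\infty$. We set $d=k-c$. The letter $C$ denotes positive constants that depend only on $n$ and may change from one occurrence to the next.

The integrand in the definition of $W_Q$ is upper semicontinuous. As a function of the compact set $X\subset E$, the quantity $W_Q(X,g)$ is increasing and subadditive, and it is additive on sets with disjoint dilations.

\subsection{Convex sets}
If $A$ is a linear map from $L$ to a $c$-dimensional Euclidean space and $J(A)=\det(AA^*)^{1/2}$, there is a $c$-dimensional subspace $P\subset L$ with
\begin{equation}\label{eq:jac}
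\lambda_c(AQ)=J(A)\lambda_c(p_PQ)\le J(A)\,v(Q),\qquad Q\in\cK,\ Q\subset L .
\end{equation}
Indeed, if $A$ is onto, take for $P$ the orthogonal complement of its kernel in $L$.

The Steiner point $s(K)$ of a nonempty compact convex set satisfies $s(K)\in K$ and $\|s(K)-s(K')\|\le n\,d_H(K,K')$, see \cite{Schneider}.

The length scale that matters for $Q\in\cK$ is
\[
a(Q)=\inf\{t>0:\ Q\subset F\oplus tB^n\text{ for some $(c-1)$-dimensional flat }F\}.
\]
This function is positive and $1$-Lipschitz on $\cK$. For a field $Q$ we write $a(x)=a(Q(x))$, and we note that $a(x)\le|Q|$. Also, $a(\rho B_L)=\rho$ and $v(\rho B_L)=\kappa_c\rho^c$.

\begin{lemma}\label{lem:convex}
Let $Q\in\cK$, $a=a(Q)$, $v=v(Q)$, $N\in G(n,c)$ and $0<t\le\frac12$.
\begin{enumerate}
\item[(i)] $\lambda_l(p_V(Q\oplus aB^n))\le Cva^{l-c}$ for $V\in G(n,l)$, $c\le l\le n$.
\item[(ii)] If $Q'\in\cK$ and $d_H(Q,Q')\le ta$, then $|\lambda_c(p_NQ')-\lambda_c(p_NQ)|\le Ctv$ and $(1+Ct)^{-1}\le v(Q')/v\le1+Ct$.
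\item[(iii)] $\lambda_c\{y\in N:y+taB_N\subset p_NQ\}\ge\lambda_c(p_NQ)-Ctv$.
\item[(iv)] If $A:\R^n\to N$ is linear and $\|A-p_N\|\le t$, then $|\lambda_c(AQ)-\lambda_c(p_NQ)|\le Ctv$.
\item[(v)] If $\lambda_c(p_NQ)\ge tv$, then $\|q-q'\|\le Ct^{-1}(\|p_N(q-q')\|+a)$ for all $q,q'\in Q$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) By John's theorem we may assume $\mathcal E\subset Q\subset n\mathcal E$, where $\mathcal E$ is a centred ellipsoid with semiaxes $\alpha_1\ge\dots\ge\alpha_n\ge0$. Then $v\ge\kappa_c\alpha_1\cdots\alpha_c$ and $\alpha_c\le a\le n\alpha_c$. The set $Q\oplus aB^n$ lies in an ellipsoid with semiaxes $2n\max\{\alpha_i,\alpha_c\}$, whose $l$-dimensional projections have volume at most $C\alpha_1\cdots\alpha_c\,\alpha_c^{l-c}$.

(ii) Let $P=p_NQ$. The Steiner polynomial has nonnegative coefficients, so (i) gives
\begin{equation}\label{eq:steiner}
\lambda_c(P\oplus\theta aB_N)-\lambda_c(P)\le\theta\lambda_c(P\oplus aB_N)\le C\theta v,\qquad0\le\theta\le1 .
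\end{equation}
Hence $\lambda_c(p_NQ')\le\lambda_c(p_NQ)+Ctv$ for every $N$, and $v(Q')\le(1+Ct)v$. Since $d_H(Q,Q')\le2t\,a(Q')$, the roles of $Q$ and $Q'$ can be exchanged.

(iii) Passing to the inner parallel body at distance $ta$ reduces the volume of $P$ by at most $ta$ times its surface area in $N$. By \eqref{eq:steiner}, that surface area is at most $Cv/a$.

(iv) Regard $A$ as a $c\times n$ matrix. By Fubini's theorem, $\lambda_c(AQ)$ is an integral of widths of sections of $Q$, and therefore it is a seminorm in each row of $A$ when the other rows are fixed. By \eqref{eq:jac} and Hadamard's inequality, it is at most $v$ times the product of the norms of the rows. Now pass from $p_N$ to $A$ one row at a time.

(v) Let $w=q-q'$, $w'=p_{N^\perp}w$ and $\theta=a/(a+\|p_Nw\|)$. We may assume $w'\ne0$. The set $Q\oplus aB^n$ contains $q'$ and $q'+\theta w-\theta p_Nw=q'+\theta w'$. Thus its projection onto $N+\R w'$ has a chord of length $\theta\|w'\|$ orthogonal to $N$. Chord lengths are concave, so this projection has volume at least $\theta\|w'\|\,tv/(c+1)$. Comparison with (i) for $l=c+1$ yields $\|w'\|\le Ca/(t\theta)$, and the claim follows.
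\end{proof}

\subsection{Geometric measure theory}
Our references are \cite{AFP,Federer,Mattila}. Let $0<\ep\le\frac12$. An \emph{$\ep$-patch} is a set
\[
K=\{\hat\xi:\xi\in D\},\qquad\hat\xi=\xi+\phi(\xi),
\]
where $T\in G(n,m)$, $N=T^\perp$, $D\subset T$ is compact and $\phi:T\to N$ is $\ep$-Lipschitz. Up to an $\cH^m$-null set, a compact countably $\cH^m$-rectifiable set is a countable disjoint union of $\ep$-patches of arbitrarily small diameter. This follows from \cite[3.2.29]{Federer} and inner regularity.

For a field $Q$ on a patch $K$, put $b(x)=\lambda_c(p_NQ(x))/v(Q(x))\in[0,1]$. At almost every $\xi\in D$, the kernel of $A_\xi=p_N-\phi'(\xi)p_T$ is the tangent space at $\hat\xi$, and $J(A_\xi)$ is the area element of the graph. So the area formula shows that $I_Q(K)$ is the integral of $\lambda_c(A_\xi Q(\hat\xi))/v(Q(\hat\xi))$ over $D$. By Lemma~\ref{lem:convex}~(iv),
\begin{equation}\label{eq:flat}
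\Big|I_Q(K)-\int_Db(\hat\xi)\,d\xi\Big|\le C\ep\,\cH^m(K).
\end{equation}

For a countably $\cH^m$-rectifiable compact set $E$ we define the measure
\[
\mu_L(X)=\frac1{\kappa_c}\int_{X\cap E}\lambda_c(p_{N_x}B_L)\,\cH^m(dx).
\]
By \eqref{eq:jac}, $I_Q(X)\le\mu_L(X)$ whenever all $Q(x)$ lie in $L$.

Finally, let $M_Rf(\xi)$ be the supremum of the averages of $|f|$ over the balls in $\R^m$ with centre $\xi$ and radius less than $R$. Every Lipschitz function $u$ on $\R^m$ satisfies
\begin{equation}\label{eq:maximal}
|u(\xi)-u(\eta)|\le C\|\xi-\eta\|\big(M_R\|\nabla u\|(\xi)+M_R\|\nabla u\|(\eta)\big),\quad 2\|\xi-\eta\|<R.
\end{equation}
See \cite[Theorem~3.2]{HK}, whose proof applies at all Lebesgue points of $u$, and hence everywhere.

\section{Results without density conditions}\label{sec:flat}

From now on, $\ep_0>0$ is a sufficiently small constant depending only on $n$. We start with the lower bound on a patch. The danger here is that lower-dimensional structuring elements at different points may be pushed together, as happens in Example~3.

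\begin{lemma}\label{lem:lower}
Let $K$ be an $\ep$-patch, $\ep\le\ep_0$, and let $Q$ be a field on $K$ with $\Lip Q\le\ep$. Then
\[
W_Q(K)\ge I_Q(K)-C\ep^{1/3}\cH^m(K).
\]
\end{lemma}

\begin{proof}
Put $\theta=\ep^{1/3}$ and fix $z\in N$. Define
\begin{align*}
D_z&=\{\xi\in D:\ b(\hat\xi)\ge\theta,\ \ z-\phi(\xi)+\theta a(\hat\xi)B_N\subset p_NQ(\hat\xi)\},\\
S(\xi)&=\{q\in Q(\hat\xi):\ p_Nq=z-\phi(\xi)\},\qquad\xi\in D_z.
\end{align*}
We claim that
\begin{equation}\label{eq:sections}
d_H(S(\xi),S(\eta))\le C\theta\|\xi-\eta\|,\qquad\xi,\eta\in D_z .
\end{equation}
Given $q\in S(\xi)$, choose $q'\in Q(\hat\eta)$ with $\|q-q'\|\le2\ep\|\xi-\eta\|$. Let $y=z-\phi(\eta)$, $a=a(\hat\eta)$ and $h=\|y-p_Nq'\|$, so that $h\le3\ep\|\xi-\eta\|$. If $h=0$, then $q'\in S(\eta)$. Otherwise, as $\eta\in D_z$, some $q^*\in Q(\hat\eta)$ has $p_Nq^*=y+\theta a(y-p_Nq')/h$. The point
\[
q''=q'+\frac h{h+\theta a}(q^*-q')
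\]
then belongs to $S(\eta)$, and Lemma~\ref{lem:convex}~(v) gives
\[
\|q''-q'\|\le\frac h{h+\theta a}\cdot\frac C\theta\,(h+\theta a+a)\le C\theta^{-2}h\le C\theta\|\xi-\eta\| .
\]
By symmetry, \eqref{eq:sections} follows.

Consequently, the map $\Phi(\xi)=\xi+p_T\,s(S(\xi))$ from $D_z$ to $T$ satisfies $\|\Phi(\xi)-\Phi(\eta)\|\ge(1-C\theta)\|\xi-\eta\|$. Moreover, $\Phi(\xi)+z=\hat\xi+s(S(\xi))\in\hat\xi+Q(\hat\xi)$. So the integrand of $W_Q(K)$ has integral at least
\[
(1-C\theta)^m\int_{D_z}\frac{d\xi}{v(Q(\hat\xi))}
\]
over $T+z$. We integrate over $z\in N$ and use Lemma~\ref{lem:convex}~(iii) to get
\[
W_Q(K)\ge(1-C\theta)^m\int_{\{\xi\in D:\,b(\hat\xi)\ge\theta\}}\big(b(\hat\xi)-C\theta\big)\,d\xi\ge\int_Db(\hat\xi)\,d\xi-C\theta\lambda_m(D).
\]
Now apply \eqref{eq:flat}.
\end{proof}

The upper bound covers a thin neighbourhood of the patch as well.

\begin{lemma}\label{lem:upper}
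Let $K\subset E$ be an $\ep$-patch, $\ep\le\ep_0$, and let $\Lambda\ge1$. Let $Q$ be a field on $E$ with $\Lip Q\le\Lambda$ and $\Lip(Q|_K)\le\ep$. Put $X=\{x\in E:\dist(x,K)\le\ep a(x)/\Lambda\}$ and $\delta=n\ep^{-1/2}|Q|$. Then
\[
W_Q(X)\le I_Q(K)+C\ep^{1/2}\cH^m(K)+C\lambda_m\big((D\oplus\delta B_T)\setminus D\big).
\]
\end{lemma}

\begin{proof}
Put $\theta=\ep^{1/2}$. Consider the half-open dyadic cubes $Z\subset T$ whose side length $\ell$ satisfies $\theta\ell\le a(\hat\xi)$ for some $\xi\in Z\cap D$. The maximal ones are disjoint, cover $D$, and lie in $D\oplus\delta B_T$. Fix a maximal cube $Z$ and such a $\xi$, and write $x_Z=\hat\xi$, $a_Z=a(x_Z)$, $v_Z=v(Q(x_Z))$. Maximality gives
\[
a(\hat\eta)<2\theta\ell\le2a_Z,\qquad\eta\in Z\cap D .
\]

Suppose that $x\in X$ has a nearest point $\hat\eta\in K$ with $\eta\in Z$. Both $\|x-\hat\eta\|$ and $d_H(Q(x),Q(\hat\eta))$ are at most $\ep a(x)$, and hence $a(x)\le2a(\hat\eta)\le4a_Z$. Both $\|p_N(\hat\eta-x_Z)\|$ and $d_H(Q(\hat\eta),Q(x_Z))$ are at most $C\ep\ell\le C\theta a_Z$. It follows that
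\[
x+Q(x)\subset p_Nx_Z+(\cl Z\oplus Q_Z),\qquad Q_Z:=Q(x_Z)\oplus C\theta a_ZB^n .
\]
Lemma~\ref{lem:convex}~(ii) also shows that $v_Z\le(1+C\theta)v(Q(x))$, and that $|b(\hat\eta)-b(x_Z)|\le C\theta$ for all $\eta\in Z\cap D$.

Adding the edges of $Z$ one after another, we obtain
\[
\lambda_n(\cl Z\oplus Q_Z)=\sum_{J\subset\{1,\dots,m\}}\ell^{|J|}\lambda_{n-|J|}(p_{V_J}Q_Z),
\]
where $V_J$ is the orthogonal complement of the edges with index in $J$. By Lemma~\ref{lem:convex}~(ii), the term with $|J|=m$ is at most $\ell^mv_Z(b(x_Z)+C\theta)$. By Lemma~\ref{lem:convex}~(i) and $a_Z<2\theta\ell$, every other term is at most $C\theta\ell^mv_Z$. Therefore
\[
W_Q(X)\le\sum_Z\lambda_m(Z)\big(b(x_Z)+C\theta\big)
\le\int_D\big(b(\hat\eta)+C\theta\big)\,d\eta+C\lambda_m\big((D\oplus\delta B_T)\setminus D\big),
\]
and \eqref{eq:flat} completes the proof.
\end{proof}

A standard maximal function argument makes both lemmas applicable to shrinking sequences.

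\begin{lemma}\label{lem:lusin}
If $(Q_j)$ is a shrinking sequence on a patch $K$, there are compact sets $K_j\subset K$ with $\cH^m(K\setminus K_j)\to0$ and $\Lip(Q_j|_{K_j})\to0$.
\end{lemma}

\begin{proof}
Let $\Lambda=\sup_j\Lip Q_j$ and $\delta_j=|Q_j|^{1/2}$. Set $f_j(\xi)=2\lip Q_j(\hat\xi)$ on $D$ and $f_j=0$ on $T\setminus D$. Then $f_j\to0$ in $L^1$. By the Hardy--Littlewood maximal inequality and Lebesgue's density theorem, the lower semicontinuous functions
\[
H_j=M_{3\delta_j}\big(f_j+2\Lambda1_{T\setminus D}\big)
\]
tend to zero in measure on $D$. Hence there are $t_j\to0$ such that the compact sets $D_j=D\cap\{H_j\le t_j\}$ satisfy $\lambda_m(D\setminus D_j)\to0$.

Let $\xi,\eta\in D_j$. Extend $u(\zeta)=d_H(Q_j(\hat\xi),Q_j(\hat\zeta))$ from $D$ to a $2\Lambda$-Lipschitz function on $T$. At density points of $D$ where $u$ is differentiable, we have $\|\nabla u\|\le f_j$. If $\|\xi-\eta\|\le\delta_j$, then \eqref{eq:maximal} gives $u(\eta)\le Ct_j\|\xi-\eta\|$. Otherwise $u(\eta)\le2|Q_j|\le2\delta_j\|\xi-\eta\|$. So $K_j=\{\hat\xi:\xi\in D_j\}$ has the required properties.
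\end{proof}

\begin{proposition}\label{prop:lower}
Let $E$ be compact and countably $\cH^m$-rectifiable with $\cH^m(E)<\infty$. For every shrinking sequence $(Q_j)$ and every continuous $g\ge0$,
\[
\liminf_{j\to\infty}\big(W_{Q_j}(E,g)-I_{Q_j}(E,g)\big)\ge0 .
\]
\end{proposition}

\begin{proof}
We may assume $g\le1$. Given $\ep\le\ep_0$, choose finitely many disjoint $\ep$-patches $K^i\subset E$ such that $\cH^m(E\setminus\bigcup_iK^i)<\ep$ and $g$ oscillates by less than $\ep$ on each of them. Let $K^i_j\subset K^i$ be as in Lemma~\ref{lem:lusin}. For large $j$ the dilations of the $K^i$ are disjoint, and Lemma~\ref{lem:lower} gives
\[
W_{Q_j}(E,g)\ge\sum_i\big(\min_{K^i}g\big)W_{Q_j}(K^i_j)\ge I_{Q_j}(E,g)-\ep-C\ep^{1/3}\cH^m(E)-o(1).
\]
Let $j\to\infty$ and then $\ep\to0_+$.
\end{proof}

\section{Sufficient conditions for variable structuring elements}\label{sec:suff}

Fix $L\in G(n,k)$. We treat the two conditions of the introduction simultaneously. In each case we define a set function $\chi$ on compact sets, a class of admissible fields and, if $E$ is countably $\cH^m$-rectifiable, a measure $\mu$.
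\begin{enumerate}
\item[(A)] $\chi(S)=\lambda_{n-k}(p_{L^\perp}S)$ and $\mu=\mu_L$. A field is \emph{admissible} if $Q(x)\subset L$ for all $x$.
\item[(B)] $\chi(S)=\sup_\pi\lambda_{n-k}(\pi(S))$, where $\pi:\R^n\to\R^{n-k}$ runs through the $1$-Lipschitz maps, and $\mu=\cH^m\llcorner E$. A field is \emph{admissible} if $\dim Q(x)\le k$ for all $x$.
\end{enumerate}
In both cases $\chi$ is finite, increasing and subadditive, and the condition asks for a finite measure $\nu\ll\cH^m$ with
\begin{equation}\label{eq:chi}
\nu(B(x,2r))\ge r^d\chi(E\cap B(x,r)),\qquad x\in E,\ 0<r<1 .
\end{equation}
The next lemma uses neither rectifiability nor absolute continuity.

\begin{lemma}\label{lem:rest}
Let $E$ be compact and let $\nu$ be a finite measure satisfying \eqref{eq:chi}. Let $\Lambda\ge1$ and $0<t\le1/(6\Lambda)$, and let $Q$ be an admissible field with $|Q|<1$ and $\Lip Q\le\Lambda$. Then, for compact $X\subset E$,
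\[
W_Q(X)\le C\Lambda^nt^{-d}\,\nu\Big(\bigcup_{x\in X}B(x,2ta(x))\Big).
\]
\end{lemma}

\begin{proof}
Fix $x_0\in E$ and put $a_0=a(x_0)$, $v_0=v(Q(x_0))$ and $S=E\cap B(x_0,ta_0)$. For $x\in S$ we have $d_H(Q(x),Q(x_0))\le a_0/6$. Hence $v(Q(x))\ge v_0/C$, and $S\oplus Q$ is contained in $P=x_0+(Q(x_0)\oplus a_0B^n)$. We show that
\begin{equation}\label{eq:local}
\lambda_n(S\oplus Q)\le C\Lambda^nv_0a_0^d\,\chi(S).
\end{equation}
In case (A), this follows from $S\oplus Q\subset p_LP\oplus p_{L^\perp}S$ and Lemma~\ref{lem:convex}~(i).

In case (B), let $V$ be a $k$-dimensional coordinate subspace, and let $S_V$ be the compact set of all $x\in S$ such that $\|q-q'\|\le2^n\|p_V(q-q')\|$ for $q,q'\in Q(x)$. By the Cauchy--Binet formula, the sets $S_V$ cover $S$. Fix $y\in V$. For $x\in S_V$, the set $x+Q(x)$ meets $y+V^\perp$ in at most one point $z(x)$. If $z(x)$ and $z(x')$ exist, choose $z'\in x'+Q(x')$ with $\|z'-z(x)\|\le2\Lambda\|x-x'\|$. Then
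\[
\|z'-z(x')\|\le2^n\|p_Vz'-y\|\le2^n\|z'-z(x)\| .
\]
So $z(\cdot)$ is $C\Lambda$-Lipschitz, and it extends to a $C\Lambda$-Lipschitz map $\R^n\to y+V^\perp$. The section of $S_V\oplus Q$ by $y+V^\perp$ therefore has measure at most $C\Lambda^n\chi(S)$. It is empty unless $y\in p_VP$. Fubini's theorem and Lemma~\ref{lem:convex}~(i) now give \eqref{eq:local}.

From \eqref{eq:local} and \eqref{eq:chi} we obtain
\begin{equation}\label{eq:ball}
W_Q\big(E\cap B(x_0,ta_0)\big)\le C\Lambda^nt^{-d}\nu(B(x_0,2ta_0)).
\end{equation}
Take a maximal family of disjoint balls $B(x_i,r_i/3)$ with $x_i\in X$ and $r_i=ta(x_i)$. The function $ta(\cdot)$ is $\frac16$-Lipschitz. Thus the balls $B(x_i,r_i)$ cover $X$, and $r_i\le2r_l$ whenever $B(x_i,2r_i)$ meets $B(x_l,2r_l)$. By comparison of volumes, no point lies in more than $C$ of the balls $B(x_i,2r_i)$. Summing \eqref{eq:ball} proves the lemma.
\end{proof}

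\begin{theorem}\label{thm:suff}
Let $E\subset\R^n$ be compact and countably $\cH^m$-rectifiable. Assume that $E$ satisfies the weak AFP-condition relative to $L$ in case \textup{(A)}, or the AFP-condition of order $k$ in case \textup{(B)}. Then $\mu(E)<\infty$, and
\[
\lim_{j\to\infty}\big(W_{Q_j}(E,g)-I_{Q_j}(E,g)\big)=0
\]
for every shrinking sequence of admissible fields and every continuous $g\ge0$.
\end{theorem}

As in \cite[Theorem~2.104]{AFP} and \cite[Theorem~8]{KR}, we split $E$ into the points near finitely many patches and a remainder that is controlled by $\nu$.

\begin{proof}
Apply Proposition~\ref{prop:lower} and Lemma~\ref{lem:rest} to the constant fields $j^{-1}B_L$ on compact subsets of $E$ with finite $\cH^m$-measure. This gives $\mu_L(E)\le C\nu(\R^n)$. In case (B) the bound holds for every $L\in G(n,k)$. By the Cauchy--Binet formula, the sum of the measures $\mu_L$ over the coordinate subspaces is at least $C^{-1}\cH^m\llcorner E$. So $\mu(E)<\infty$ in both cases.

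We may assume $g\le1$ and $\Lip Q_j\le\Lambda$, where $\Lambda\ge1$. Given $\beta>0$, choose a compact $E_0\subset E$ with $\cH^m(E_0)<\infty$ and $(\nu+\mu)(E\setminus E_0)<\beta$. Since $I_{Q_j}(\,\cdot\,,g)\le\mu$, Proposition~\ref{prop:lower} for $E_0$ shows that the lower limit in question is at least $-\beta$.

For the upper limit, fix $\ep\le\ep_0$ with $\ep^{1/2}\cH^m(E_0)\le\beta$. Choose finitely many disjoint $\ep$-patches $K^i\subset E_0$ whose union $K$ satisfies $\nu(E\setminus K)<\beta$, and such that $g$ oscillates by less than $\beta$ on a neighbourhood of each $K^i$. Let $K_j^i\subset K^i$ be as in Lemma~\ref{lem:lusin} and put $K_j=\bigcup_iK^i_j$. As $\nu$ is finite and absolutely continuous, $\nu(K\setminus K_j)\to0$. With $a_j(x)=a(Q_j(x))$, the set $E$ is covered by the compact sets
\begin{align*}
X^i_j&=\{x\in E:\dist(x,K^i_j)\le\ep a_j(x)/\Lambda\},\\
Y_j&=\{x\in E:\ep a_j(x)/\Lambda\le\dist(x,K_j)\le a_j(x)\},\\
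Y'_j&=\{x\in E:\dist(x,K_j)\ge a_j(x)\}.
\end{align*}

For large $j$, Lemma~\ref{lem:upper} applies to $K^i_j$. Its last error term tends to zero, because $K^i$ is compact and $\cH^m(K^i\setminus K^i_j)\to0$. Hence
\[
\sum_iW_{Q_j}(X^i_j,g)\le I_{Q_j}(E,g)+\beta\mu(E)+C\beta+o(1).
\]
Next we use Lemma~\ref{lem:rest}, with $t=\ep/(6\Lambda)$ for $Y_j$ and with $t=1/(6\Lambda)$ for $Y_j'$. The balls that occur do not meet $K_j$, so
\begin{align*}
W_{Q_j}(Y_j)&\le C\Lambda^{2n}\ep^{-d}\,\nu\big((K\oplus2|Q_j|B^n)\setminus K_j\big)\to0,\\
W_{Q_j}(Y'_j)&\le C\Lambda^{2n}\,\nu\big((E\oplus|Q_j|B^n)\setminus K_j\big)\to C\Lambda^{2n}\nu(E\setminus K).
\end{align*}
The upper limit is thus at most $(\mu(E)+C\Lambda^{2n})\beta$, and $\beta$ was arbitrary.
\end{proof}

We record two special cases in which no weights appear.

\begin{corollary}\label{cor:fixed}
Let $E$ be as in Theorem~\ref{thm:suff}.
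\begin{enumerate}
\item[(i)] Formula \eqref{eq:classical} holds for every admissible field. In case \textup{(A)} it holds for every Lipschitz map $Q$ from $E$ to the nonempty compact convex subsets of $L$.
\item[(ii)] Uniformly over all admissible constant $Q\in\cK$,
\[
\lambda_n(E\oplus Q)=\int_E\lambda_c(p_{N_x}Q)\,\cH^m(dx)+o(v(Q))\qquad\text{as }\diam Q\to0 .
\]
\end{enumerate}
\end{corollary}

\begin{proof}
For a field, (i) is Theorem~\ref{thm:suff} with $Q_j=r_jQ$ and $g=v(Q(\cdot))$. Suppose that $\dim Q(x)<c$ for some $x$ in case (A). The upper bound follows by passing to the field $Q\oplus\theta B_L$ and letting $\theta\to0_+$, using $\mu_L(E)<\infty$ and dominated convergence. The lower bound follows from Proposition~\ref{prop:lower} on compact subsets of $\{x:\dim Q(x)\ge c\}$ with finite measure.

In (ii) we may translate $Q$ so that $0\in Q$. Then every sequence with diameters tending to zero is shrinking.
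\end{proof}

For $m=n-1$ and constant $Q$, part (i) is the formula of \cite[Theorem~8]{KR} under our weaker hypothesis. Through \cite[Proposition~9]{KR}, the same weakening carries over to the result on the outer Minkowski content in \cite[Corollary~10]{KR}. For $c\ge2$, the quantity $v(Q)$ can be much smaller than $(\diam Q)^c$, so part (ii) also covers structuring elements that shrink at different rates in different directions.

\section{Necessary conditions}\label{sec:nec}

In this section $E$ is an arbitrary compact set. A \emph{disc field} is a field of the form $\rho(x)B_L$ in case (A), and of the form $\sigma(x)+\rho(x)B_L$ in case (B), where $\rho>0$ and $\sigma$ are Lipschitz. Disc fields are admissible.

For a half-open cube $Z\subset\R^n$ with side length $\ell(Z)$, let $Z'$ be the closed concentric cube with side length $\frac23\ell(Z)$, and put
\[
\tau(Z)=\ell(Z)^d\,\chi(E\cap Z').
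\]

\begin{lemma}\label{lem:test}
Let $\cZ$ be a finite family of disjoint cubes with union $U$, and let $0<r\le\min_{\cZ}\ell(Z)/24$. There is a disc field $Q$ with $\Lip Q\le C$, $|Q|\le C\max_\cZ\ell(Z)$ and $Q=rB_L$ outside $U$, such that
\[
W_Q(E)\ge W_{rB_L}(X)+\frac1C\sum_{Z\in\cZ}\tau(Z)
\]
for every compact $X\subset E$ at distance more than $r$ from $U$.
\end{lemma}

\begin{proof}
Let $\psi_Z(x)=\min\{1,6\dist(x,\R^n\setminus Z)/\ell(Z)\}$, so that $\psi_Z=1$ on $Z'$. Put
\[
\rho=r+\tfrac1{12}\sum_{Z\in\cZ}\ell(Z)\psi_Z .
\]
On $Z'$, the function $\rho$ is a constant $\rho_Z\in[\ell(Z)/12,\ell(Z)/8]$. In case (A), the dilation of $E\cap Z'$ by $Q=\rho B_L$ lies in $Z$ and has volume at least $\kappa_k\rho_Z^k\chi(E\cap Z')$.

In case (B), let $x_Z$ be the centre of $Z$. Choose a $1$-Lipschitz map $\pi_Z:\R^n\to L^\perp$ with $\pi_Z(x_Z)=0$ and $\lambda_{n-k}(\pi_Z(E\cap Z'))\ge\frac12\chi(E\cap Z')$. Put
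\[
\sigma(x)=\sum_{Z\in\cZ}\psi_Z(x)\big(x_Z-x+\tfrac1n\pi_Z(x)\big),\qquad Q=\sigma+\rho B_L .
\]
For $x\in Z'$ we have $x+Q(x)=x_Z+\frac1n\pi_Z(x)+\rho_ZB_L\subset Z$. So the dilation of $E\cap Z'$ lies in $Z$ and has volume at least $\rho_Z^k\chi(E\cap Z')/C$.

In both cases $W_Q(E\cap Z')\ge\tau(Z)/C$, and the dilations of $X$ and of the sets $E\cap Z'$ are pairwise disjoint. The summands in $\rho$ and $\sigma$ are $C$-Lipschitz and vanish outside disjoint cubes, which gives the bounds on $\Lip Q$ and $|Q|$.
\end{proof}

\begin{theorem}\label{thm:nec}
Let $E\subset\R^n$ be compact. Suppose that $W_{Q_j}(E)$ has a finite limit for every shrinking sequence of disc fields. Then $E$ satisfies the weak AFP-condition relative to $L$ in case \textup{(A)}, and the AFP-condition of order $k$ in case \textup{(B)}.
\end{theorem}

The second step of the proof builds a measure from a bound on packings, in the spirit of the anti-Frostman lemmas for packing dimension (cf.\ \cite{Cutler}).

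\begin{proof}
We use the familiar $2^n$ shifted dyadic grids
\[
\big\{2^{-j}\big([0,1)^n+z+(-1)^j\omega\big):\ z\in\Z^n,\ j\ge0\big\},\qquad\omega\in\{0,\tfrac13\}^n.
\]
Each grid is nested. For every $j$, the sets $Z'$ belonging to the cubes of side $2^{-j}$ of all these grids cover $\R^n$.

Fix one grid. For a cube $Z$ in it, let $\Pi(Z)$ be the supremum of $\sum_{Y\in\cZ}\tau(Y)$ over the finite families $\cZ$ of disjoint grid cubes contained in $Z$. Then
\begin{equation}\label{eq:recursion}
\Pi(Z)=\max\Big\{\tau(Z),\sum_{Y\text{ child of }Z}\Pi(Y)\Big\},
\end{equation}
and $\Pi(Z)=0$ if $Z$ does not meet $E$.

\emph{Step 1: $\Pi$ is finite.} Otherwise, \eqref{eq:recursion} yields nested cubes $Z_j$ that shrink to a point and have $\Pi(Z_j)=\infty$. By Lemma~\ref{lem:test} there are disc fields $Q_j$, constant outside $Z_j$, with $\Lip Q_j\le C$, $|Q_j|\to0$ and $W_{Q_j}(E)\ge j$. They form a shrinking sequence, contrary to the assumption.

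\emph{Step 2: construction of $\nu$.} Let $u_Z$ be the uniform probability measure on $Z$, and set
\[
e(Z)=\Pi(Z)-\sum_{Y\text{ child of }Z}\Pi(Y)\ge0,\qquad
\eta_j=\sum_{\ell(Z)=2^{-j}}\Pi(Z)\,u_Z .
\]
Telescoping gives
\[
\Pi(Z)=\eta_j(Z)+\sum_{Y\subset Z,\ \ell(Y)>2^{-j}}e(Y)\qquad\text{if }2^{-j}\le\ell(Z).
\]
In particular, the masses of the $\eta_j$ are bounded and $\sum_Ye(Y)<\infty$. A subsequence of $(\eta_j)$ converges weakly to a measure $\eta$ supported in $E$. The finite measure $\nu_\omega=\eta+\sum_Ye(Y)u_Y$ then satisfies $\nu_\omega(\cl Z)\ge\Pi(Z)\ge\tau(Z)$ for all cubes $Z$ of the grid.

Given $x\in E$ and $0<r<1$, choose $j$ with $r/2<\sqrt n\,2^{-j}\le r$. At most $C$ cubes of side $2^{-j}$, taken from all grids, meet $B(x,r)$. Their closures lie in $B(x,2r)$, and the corresponding sets $Z'$ cover $B(x,r)$. Since $\chi$ is subadditive, $\nu=C\sum_\omega\nu_\omega$ satisfies \eqref{eq:chi} for a suitable $C$.

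\emph{Step 3: absolute continuity.} Each $u_Y$ vanishes on $\cH^m$-null sets, so it remains to show that $\eta\ll\cH^m$ for each grid. Suppose that $F\subset E$ is compact with $\cH^m(F)=0$ and $\eta(F)>0$. Let $0<\delta<\frac12$ and write $F_\delta=F\oplus\delta B^n$. We will construct two disc fields that agree outside $F_\delta$ but give different values of $W$.

By weak convergence, the open $\delta/2$-neighbourhood of $F$ has $\eta_j$-measure greater than $\eta(F)/2$ for arbitrarily large $j$. So there is a finite family $\cZ$ of disjoint cubes in $F_\delta$ with $\sum_\cZ\tau(Z)\ge\eta(F)/2$.

Next we cover most of $F$ by balls of high density. Since $\cH^m(F)=0$, we have $\limsup_{R\to0_+}\nu(B(x,R))/R^m=\infty$ for $\nu$-almost all $x\in F$ \cite[Theorem~2.56]{AFP}. For such an $x$, the numbers $\Theta_l=\nu(B(x,(1-\delta)^l))/(1-\delta)^{lm}$ are unbounded and satisfy $\Theta_l\ge(1-\delta)^m\Theta_{l+1}$. Considering those $l$ for which $\Theta_{l+1}$ exceeds all its predecessors, we find arbitrarily small $R=(1-\delta)^l$ with
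\begin{equation}\label{eq:goodballs}
R^m\le\delta^{c+1}\nu(B(x,R)),\qquad\nu(B(x,(1-\delta)R))\ge(1-\delta)^m\nu(B(x,R)).
\end{equation}
The Vitali--Besicovitch covering theorem \cite[Theorem~2.19]{AFP} provides finitely many disjoint balls $B_i=B(x_i,R_i)$ with $x_i\in F$ and $R_i\le\delta$ that satisfy \eqref{eq:goodballs} and $\nu(F\setminus\bigcup_iB_i)<\delta$. Let $B_i'$ and $B_i''$ be the concentric balls with radii $(1-\delta/2)R_i$ and $(1-\delta)R_i$.

Fix $r>0$ smaller than $\delta$, than all $\delta R_i/2$ and than all $\ell(Z)/24$, $Z\in\cZ$. Let $X=\{x\in E:\dist(x,F)\ge2\delta\}$. The field $Q$ of Lemma~\ref{lem:test} satisfies
\begin{equation}\label{eq:big}
W_Q(E)\ge W_{rB_L}(X)+\eta(F)/C .
\end{equation}
The second field is $\tilde Q=\tilde\rho B_L$, with the $1$-Lipschitz function
\[
\tilde\rho(x)=\max\big\{r,\ \max_i(R_i-\|x-x_i\|)\big\}\le\delta .
\]
On $B_i'$ we have $\tilde\rho\ge\delta R_i/2$, and the dilation of $E\cap B_i'$ lies in $B_i$. By \eqref{eq:goodballs},
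\[
\sum_iW_{\tilde Q}(E\cap B_i')\le C\delta^{-c}\sum_iR_i^m\le C\delta\,\nu(\R^n).
\]
Let $x\in Y:=(E\cap F_{2\delta})\setminus\bigcup_i\inter B_i'$. The distance from $x$ to $B_l''$ is at least $\delta R_l/2\ge\max\{r,R_l-\|x-x_l\|\}$. As the balls are disjoint, it is also at least $R_i-\|x-x_i\|$ for $i\ne l$. So it is at least $\tilde\rho(x)$. Lemma~\ref{lem:rest} with $\Lambda=1$ and $t=\frac16$, together with \eqref{eq:goodballs}, now gives
\[
W_{\tilde Q}(Y)\le C\nu\Big(F_{3\delta}\setminus\bigcup_iB_i''\Big)\le C\big(\nu(F_{3\delta}\setminus F)+\delta+m\delta\,\nu(\R^n)\big).
\]
Altogether,
\begin{equation}\label{eq:small}
W_{\tilde Q}(E)\le W_{rB_L}(X)+o(1),\qquad\delta\to0_+ .
\end{equation}

Let $\delta$ run through a null sequence, and alternate between the fields $Q$ and $\tilde Q$. Both are constant outside $F_\delta$ and $\cH^m(F)=0$, so the resulting sequence is shrinking. By \eqref{eq:big} and \eqref{eq:small}, its values of $W$ cannot have a finite limit. This contradiction finishes the proof.
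\end{proof}

If $E$ is countably $\cH^m$-rectifiable, then $I_Q(E)=\mu_L(E)$ for every disc field. Theorems~\ref{thm:suff} and~\ref{thm:nec} therefore yield our main equivalence.

\begin{corollary}\label{cor:equiv}
For a compact, countably $\cH^m$-rectifiable set $E\subset\R^n$ and $L\in G(n,k)$, the following are equivalent.
\begin{enumerate}
\item[(i)] $E$ satisfies the weak AFP-condition relative to $L$.
\item[(ii)] $\mu_L(E)<\infty$, and \eqref{eq:main} holds for all continuous $g\ge0$ and all shrinking sequences with $Q_j(x)\subset L$.
\item[(iii)] $W_{Q_j}(E)$ has a finite limit for every shrinking sequence $Q_j=\rho_jB_L$.
\end{enumerate}
Likewise, the following are equivalent.
\begin{enumerate}
\item[(i$'$)] $E$ satisfies the AFP-condition of order $k$.
\item[(ii$'$)] $\cH^m(E)<\infty$, and \eqref{eq:main} holds for all continuous $g\ge0$ and all shrinking sequences with $\dim Q_j(x)\le k$.
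\item[(iii$'$)] $W_{Q_j}(E)$ has a finite limit for every shrinking sequence $Q_j=\sigma_j+\rho_jB_L$.
\end{enumerate}
\end{corollary}

In case (A), Steps 1 and 2 need only sequences with $\Lip Q_j\to0$. Indeed, replacing $\rho$ by $\ep\rho$ in Lemma~\ref{lem:test} merely multiplies the lower bound for $W_Q(E\cap Z')$ by $\ep^d$. Fields that remain steep near a null set are needed only in our proof of absolute continuity.

We turn to the necessity of rectifiability, for which constant structuring elements suffice. The first part of the proof is the energy argument used for Marstrand-type projection theorems, cf.\ \cite[Chapter~9]{Mattila}.

\begin{theorem}\label{thm:rect}
Let $E\subset\R^n$ be compact, $c<k\le n$, and let $\cG\subset G(n,k)$ be a Borel set of positive invariant measure. Suppose that for each $L\in\cG$ there is a finite Borel measure $S_L$ on $G(n,c)$ with
\[
\lim_{r\to0_+}r^{-c}\lambda_n(E\oplus rQ)=\int\lambda_c(p_NQ)\,S_L(dN)\qquad\text{for all }Q\in\cK,\ Q\subset L .
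\]
Then $\cH^m(E)<\infty$ and $E$ is countably $\cH^m$-rectifiable.
\end{theorem}

\begin{proof}
For compact $F$ put $\overline M_L(F)=\limsup_{j\to\infty}j^c\lambda_n(F\oplus j^{-1}B_L)$. We claim that
\begin{equation}\label{eq:energy}
\int_{G(n,k)}\frac{dL}{\overline M_L(F)}\le\frac C{\cH^m(F)}\qquad\text{if }0<\cH^m(F)<\infty .
\end{equation}
The upper density of $F$ is at most one almost everywhere \cite[Theorem~6.2]{Mattila}. So there are $r_0>0$ and a restriction $\mu_0$ of $\cH^m\llcorner F$, with at least half of its mass, such that $\mu_0(B(x,r))\le Cr^m$ for $\mu_0$-almost all $x$ and all $r\le4r_0$. Let $0<s\le r\le r_0$ and $P=rB_L\oplus sB_{L^\perp}$. The function $\mu_0*1_P$ vanishes outside $F\oplus P$, and the Cauchy--Schwarz inequality gives
\[
\frac1{\lambda_n(F\oplus P)}\le\frac{(\mu_0\otimes\mu_0)\{(x,x'):x-x'\in2P\}}{\mu_0(F)^2\,\lambda_n(P)} .
\]
For $w\neq0$, the subspaces $L$ with $\|p_{L^\perp}w\|\le2s$ have measure at most $C(s/\|w\|)^{n-k}$ \cite[Lemma~3.11]{Mattila}. Since $n-k<m$, it follows that
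\[
\int\frac{dL}{\lambda_n(F\oplus P)}\le\frac C{\mu_0(F)^2r^k}\iint_{\|x-x'\|\le4r}\frac{\mu_0(dx)\,\mu_0(dx')}{\|x-x'\|^{n-k}}\le\frac C{\mu_0(F)\,r^c}.
\]
Let $s\to0_+$ and then $r=1/j\to0$. Monotone convergence and Fatou's lemma give \eqref{eq:energy}.

As $\overline M_L(E)<\infty$ on $\cG$, inequality \eqref{eq:energy} bounds $\cH^m(F)$ uniformly over all compact $F\subset E$ of finite measure. The supremum of these measures is $\cH^m(E)$ \cite[Chapter~8]{Mattila}. Hence $\cH^m(E)<\infty$, and $E$ is the disjoint union of a countably $\cH^m$-rectifiable Borel set $R$ and a purely unrectifiable set $U$.

By the Besicovitch--Federer theorem \cite[Theorem~18.1]{Mattila}, $\lambda_m(p_{V^\perp}U)=0$ for almost all $V\in G(n,c)$. For such $V$, Fubini's theorem and the area formula give
\[
r^{-c}\lambda_n(E\oplus rB_V)\le\kappa_c\int_{V^\perp}\card\big(R\cap(y+V)\big)\,dy=\int_R\lambda_c(p_{N_x}B_V)\,\cH^m(dx).
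\]
So, for almost all $L\in\cG$ and almost all $c$-dimensional $V\subset L$, the right side is an upper bound for $\int\lambda_c(p_NB_V)\,S_L(dN)$. By \eqref{eq:jac} and rotation invariance in $L$, the mean of $\lambda_c(p_NB_V)$ over $V\subset L$ equals $\lambda_c(p_NB_L)$ times a positive constant independent of $N$. Averaging over $V$ thus yields
\[
\overline M_L(E)\le\int_R\lambda_c(p_{N_x}B_L)\,\cH^m(dx)\qquad\text{for almost all }L\in\cG .
\]
On the other hand, for compact sets $K\subset R$ and $F\subset U$, Proposition~\ref{prop:lower} gives
\[
\overline M_L(E)\ge\int_K\lambda_c(p_{N_x}B_L)\,\cH^m(dx)+\overline M_L(F).
\]
Letting $K$ exhaust $R$, we see that $\overline M_L(F)=0$ for almost all $L\in\cG$. By \eqref{eq:energy}, $\cH^m(F)=0$, and therefore $\cH^m(U)=0$.
\end{proof}

For $k=n$, Theorems~\ref{thm:nec} and~\ref{thm:rect} recover both hypotheses of \cite[Theorem~2.104]{AFP} from the behaviour of dilation volumes. Theorem~\ref{thm:rect} is false for $k=c$: a purely unrectifiable compact set of finite measure satisfies its assumption with $S_L=0$ for almost all $L$. For $k<n$, a single subspace $L$ is not enough either, since the assumption holds with $S_L=0$ whenever $\lambda_{n-k}(p_{L^\perp}E)=0$.

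\section{Examples}\label{sec:ex}

\paragraph{Example 1}
We give a set that satisfies the AFP-condition of order $2$, and hence the weak AFP-condition relative to every plane, but violates \eqref{eq:KR}. Corollary~\ref{cor:fixed} is thus more general than \cite[Theorem~8]{KR} even for constant $Q$.

Let $n=3$, $m=k=2$, $H=[0,1]^2\times\{0\}$ and
\[
E=H\cup\big\{(z,2^{-j}):\ j\ge1,\ z\in4^{-j}\Z^2\cap[0,1]^2\big\}.
\]
If $B(x,r)$ misses $H$, then $E\cap B(x,r)$ is countable and $\chi(E\cap B(x,r))=0$. Otherwise $\chi(E\cap B(x,r))\le2r$, and for $r<1$ the set $H\cap B(x,2r)$ contains a square of side $r/2$. So \eqref{eq:chi} holds in case (B) with $\nu=8\,\cH^2\llcorner H$.

Suppose that a Radon measure $\nu$ satisfies \eqref{eq:KR} for $L=e_1^\perp$. By differentiation of measures, some relative interior point $y$ of $H$ and some $M<\infty$ satisfy $\nu(B(y,s))\le Ms^2$ for small $s$ and $\nu(B(y,s)\setminus H)=o(s^2)$. Fix $\theta\in(0,1)$. For $h=2^{-j}$, pick $x\in E$ at height $h$ whose foot point is within $2h^2$ of $y$, and let $r=h\sqrt{1+\theta^2}$. For large $j$, the ball $B(x,r)$ lies in $B(y,3h)$, and it meets $H$ in a disc of radius $\theta h$ contained in $B(y,2\theta h)$. Then \eqref{eq:KR} gives
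\[
2\gamma\theta h^2\le\nu(B(x,r))\le4M\theta^2h^2+o(h^2).
\]
Hence $\gamma\le2M\theta$ for every $\theta$, which is impossible.

\medskip
\paragraph{Example 2}
Variable radii are essential in Theorem~\ref{thm:nec}. Let $n=k=2$, $m=1$, $\delta_j=4^{-j}/j$ and
\[
E=\{0\}\cup\bigcup_{j\ge2}E_j,\qquad E_j=(2^{-j},0)+\delta_j\{0,\dots,2^j-1\}^2 .
\]
The discs $B(x,\delta_j/3)$, $x\in E_j$, $j\ge2$, are disjoint, and the sum of their radii is $\sum_j1/(3j)=\infty$. So the AFP-condition fails.

Now let $\delta_{J+1}<r\le\delta_J$. We cover $E_j$ by its points for $j\le J$, and by one square for $J<j\le3J$. The rest of $E$ lies in a disc of radius $Cr$. This gives
\[
\lambda_2(E\oplus rB^2)\le C4^Jr^2+\sum_{J<j\le3J}\big(2^{-j}/j+2r\big)^2+Cr^2\le Cr/J=o(r).
\]
Thus \eqref{eq:classical} holds for every constant $Q$, with both sides equal to zero.

\medskip
\paragraph{Example 3}
Let $w:[0,\infty)\to[0,\infty)$ be nondecreasing with $w(t)/t\to\infty$ as $t\to0_+$. We construct a compact $D\subset[0,1]$ with $\lambda_1(D)\ge\frac12$ and a continuous function $f$ with $|f(x)-f(x')|\le w(|x-x'|)$, such that
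\begin{equation}\label{eq:null}
\lambda_1\{x+tf(x):x\in D\}=0\qquad\text{for all }t>0 .
\end{equation}
The set $E=D\times\{0\}\subset\R^2$ satisfies the AFP-condition, with length on the line as $\nu$. Let $Q(x,0)$ be the segment from the origin to $(f(x),1)$. Then $Q$ has modulus of continuity $w$, and the right side of \eqref{eq:classical} equals $\lambda_1(D)\ge\frac12$. However, \eqref{eq:null} and Fubini's theorem give $\lambda_2(E\oplus rQ)=0$ for all $r>0$. So no weaker modulus can replace Lipschitz continuity in Corollary~\ref{cor:fixed}~(i).

The construction is a variant of Besicovitch's compression of segments. Let $(t_j)$ be a sequence of positive numbers that has every $t>0$ as a cluster point. Put $s_0=0$ and $s_j=-1/t_j$. For an integer $p_j$, let $h_j$ be the continuous $1/p_j$-periodic function with $h_j(0)=0$ that has slope $s_j-s_{j-1}$ on $[0,(1-2^{-j-1})/p_j]$ and is affine on the rest of the period. Let $D_j\subset[0,1]$ be the union of the $p_j$ periodic copies of that interval. The Lipschitz constant $\Lambda_j$ of $h_j$ does not depend on $p_j$, and
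\[
|h_j(x)-h_j(x')|\le\Lambda_j\min\{|x-x'|,1/p_j\}.
\]
Put $n_j=1+p_1+\dots+p_j$. We choose $p_j$ inductively so large that $\|h_j\|_\infty\le2^{-j}/n_{j-1}$ and $\Lambda_jt\le2^{-j}w(t)$ for $t\le1/p_j$. Then $f=\sum_jh_j$ has modulus $w$, and $D=\bigcap_jD_j$ has measure at least $\frac12$.

The set $D_1\cap\dots\cap D_j$ consists of at most $n_j$ intervals. On each of them, $f_j=h_1+\dots+h_j$ is affine with slope $-1/t_j$. Since $\|f-f_j\|_\infty\le2^{-j}/n_j$, the measure in \eqref{eq:null} is at most
\[
|1-t/t_j|+2t\,2^{-j}.
\]
Passing to a subsequence with $t_j\to t$ proves \eqref{eq:null}.

\end{document}
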